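# Characters and Equivariant Relative 10/8-ths Inequalities for Cyclic Group Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montague stated two relative 10/8-ths inequalities for cyclic group actions on spin four-manifolds with boundary. We treat both by averaging one virtual character over the symmetry group. This gives a short proof of the Bryan-type inequality for odd-type $2^r$-fold actions at full strength. The other inequality, which separates eigenspaces, is false as printed: we construct a closed counterexample with a $\mathbb Z/23$-action. We prove a corrected version for every order, which agrees with the printed one for involutions and for even-type $2^r$-fold actions.

## 1. Introduction

### 1.1. Overview

The paper [Mon22] has two main theorems. One is an eigenspace inequality for $\mathbb Z_m$-actions (Theorem 1.4 there, refined in Theorems 7.15–7.17). The other is a Bryan-type inequality for $m=2^r$ (Theorem 1.7 there, stated in full as Theorem 7.18).

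We prove the second at full strength. **We do not prove the first as printed for general $m$, because it is false.** We prove a corrected form and give a counterexample to the original.

Both inequalities follow from Proposition 2.2. Their proofs need no presentation of the representation ring, no lattice theory, no classification of relations among cyclotomic units, and no connected sums with $S^2\times S^2$.

### 1.2. Background

Furuta [Fur01] proved the 10/8-ths inequality by applying equivariant $K$-theory to the monopole map. Bryan [Bry98] simplified the proof using tom Dieck's character formula and strengthened the bound for $2^r$-fold actions. Kato and Takata [KT22] made related character computations for free actions of odd order. Manolescu [Man14] treated manifolds with boundary by attaching an ideal to the Floer homotopy type. Montague combined the methods of Bryan and Manolescu.

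Our argument has the same outline, and the idea of forcing a $K$-theoretic degree to vanish on most of the group is Bryan's. There are three simplifications:

- One average replaces the expansion of the degree in generators.
- One Euler class identity replaces all the fixed-point computations except one.
- We work with the ideal itself rather than with its minimal monomials.

### 1.3. Equivariant $\kappa$-invariants

Fix $m\ge2$ and put $\omega=e^{2\pi i/m}$. An *equivariant spin manifold* carries a smooth orientation-preserving $\mathbb Z_m$-action and a spin lift $\mu$ of the generator. Its type is *even* if $\mu^m=1$ and *odd* if $\mu^m=-1$. Let $\Delta\subset\mathbb Z_m$ consist of the residues of the even integers in the first case, and of the odd integers in the second.

We index the standard basis $e_k$ of $\mathbb Q^m$ by $\mathbb Z_m$ and write $|a|=\sum a_k$. Set
$$A=\mathbb Z[\zeta]/(\zeta^m-1),\qquad u_k=1+\zeta^k,\qquad u^a=\prod_k u_k^{a_k}\quad(a\in\mathbb N^m).$$

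**Definition 1.1.** Write $a\succeq_{\rm div}b$ if there is $c\in\mathbb Q^m$, supported on $\Delta$, such that $a+c,\ b+c\in\mathbb N^m$ and
$$u^{a+c}=h\,u^{b+c}\quad\text{for some }h\in A.$$
Write $a\succeq b$ if $h$ can be taken to be a monomial $u^d$.

When $a-b$ is integral, as it will be in our inequalities, $\succeq$ is the order on Montague's poset $\mathcal Q^m_*$. Our correction replaces it by $\succeq_{\rm div}$.

Section 3.1 attaches a set $\mathcal K(Y)\subset\mathbb Q^m$ to each equivariant spin rational homology sphere $Y$. This set contains representatives of all of Montague's $\kappa$-invariants.

### 1.4. Equivariant Relative 10/8-ths Inequalities

Let $W$ be a compact connected equivariant spin 4-manifold with $b_1(W)=0$ and boundary $Y$. We allow $Y=\emptyset$, with $\kappa=0$.

Let $q_k$ be the multiplicity of $\omega^k$ on $H^+(W;\mathbb C)$, and put $\mathfrak q=(q_k)$. Let $\mathfrak p=-\frac18\vec{\mathfrak S}(W)$ be the fixed-point vector recalled in Section 3.1. For closed $W$, the entry $\mathfrak p_k$ is the multiplicity of $\omega^k$ as an eigenvalue of $\mu^2$ on the Dirac index. Put
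$$q=|\mathfrak q|=b_2^+(W),\qquad p=|\mathfrak p|=-\sigma(W)/8.$$

**Theorem 1.2.** *Let $\epsilon=0$ if $q_0=0$, let $\epsilon=2$ if $q_0>0$ and every $q_k$ is even, and let $\epsilon=1$ otherwise. Every $\kappa\in\mathcal K(Y)$ satisfies*
$$\mathfrak q+\kappa\ \succeq_{\rm div}\ \mathfrak p+\epsilon e_0 .$$
*If $m=2$, or if $m=2^r$ and the type is even, this holds with $\succeq$. If $m$ is odd, it is equivalent to*
$$\sum_{k\equiv0\ (\mathrm{mod}\ n)}(q_k+\kappa_k-\mathfrak p_k)\ \ge\ \epsilon\qquad\text{for every }n\mid m.\tag{1.1}$$

The printed theorem asserts $\succeq$ for all $m$. The next result shows that no redefinition of the boundary invariants can rescue it.

**Theorem 1.3.** *For $m=23$ there is a closed $W$ with $q_{\pm1}=0$ and $\mathfrak p_{\pm1}=1$, and for this manifold $\mathfrak q\not\succeq\mathfrak p$. Moreover, for every $\kappa\in\mathbb Q^{23}$, some filling of $S^3$ with its standard rotation violates $\mathfrak q+\kappa\succeq\mathfrak p$.*

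Taking $n=m$ in (1.1) gives the invariant-part inequality of [Mon22, Theorem 1.5]. We do not recover the non-invariant-part inequality stated there, and we do not consider the variants involving the meet $\underline\kappa$. The sequel [Mon24] builds on the printed theorem for odd primes and should be re-examined.

### 1.5. $2^r$-fold Actions

Suppose $m=2^r$ and the type is odd. Then $g=j\mu^{m/2}$ is an involution commuting with $j\in\operatorname{Pin}(2)$. Let $\rho$ and $\nu$ be the nontrivial irreducible real representations of $\langle j\rangle=\mathbb Z_4$, of dimensions 1 and 2.

Two spectra are *locally equivalent* if there are stable equivariant maps in both directions that are equivalences on $S^1$-fixed sets. Call $\mathcal X$ *null in degree $\alpha$* if it is locally equivalent to some $\mathcal X'$ such that every stable $\mathbb Z_4$-map $S^\alpha\to(\mathcal X')^g$ is zero in reduced rational homology. Put $q_{\rm odd}=\sum_{k\text{ odd}}q_k$.

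**Theorem 1.4.** *Suppose that:*

1. *$q_0>0$;*
2. *for each $a=1,\dots,r-1$, some $k$ of 2-adic valuation $a$ has $q_k>0$;*
3. *$\operatorname{SWF}(Y)\wedge\operatorname{SWF}(Y)$ is null in degree $p\nu-2q_{\rm odd}\rho$.*

*Then $q+|\kappa|\ge p+r+1$ for every $\kappa\in\mathcal K(Y)$.*

Since rational stable homotopy is rational homology, these are hypotheses (1), (3) and (4) of [Mon22, Theorem 7.18]. Hypothesis (2) there follows from (1). Appendix A.2 treats the alternative hypothesis (4′).

### 1.6. Organization

Sections 2 and 3 prove the inequalities. Section 4 compares the two orders and constructs the counterexample. The appendix is used only for comparison with the printed statements.

## 2. Equivariant $K$-Theory

### 2.1. Characters

Let $G$ be the group generated by $\operatorname{Pin}(2)$ and the central element $\mu$. The subgroup $G^+=S^1\langle\mu\rangle$ has index two. Its complement consists of the $m$ circles $jS^1\mu^\ell$, and each circle is a single conjugacy class.

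We identify virtual representations with their characters. For $y\in R(G)$, define $\theta(y)\in A\otimes\mathbb C$ by
$$\theta(y)(\omega^\ell)=y(j\mu^\ell).$$
The map $\theta$ is a ring homomorphism.

**Lemma 2.1.** *We have $\theta(y)\in A$. If $y$ vanishes on $G^+$, then $\theta(y)\in2A$.*

*Proof.* Let $\chi_k$ be the character of $G$ that is trivial on $\operatorname{Pin}(2)$ and sends $\mu$ to $\omega^k$. The coefficient of $\zeta^k$ in $\theta(y)$ is
$$\frac1m\sum_\ell y(j\mu^\ell)\,\omega^{-k\ell}=2\langle y,\chi_k\rangle_G-\langle y,\chi_k\rangle_{G^+}.$$
Both inner products are integers. ∎

Let $\tilde{\mathbb C}_k$ be the line on which $S^1$ acts trivially, $j$ acts by $-1$, and $\mu$ acts by $\omega^k$. Let $\mathbb H_k$ be the standard representation $\mathbb C^2$ of $\operatorname{Pin}(2)$, with $\mu$ acting by the scalar $e^{2\pi ik/m}$. Here $k\in\mathbb Z$ for even type and $k\in\frac12+\mathbb Z$ for odd type.

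Write $\mathbf s\tilde{\mathbb C}$ and $\mathbf t\mathbb H$ for sums with multiplicities $\mathbf s$ and $\mathbf t$. The vector $D\mathbf t=\sum t_ke_{2k}$ is supported on $\Delta$. The Euler class $\lambda(E)$ has character $\gamma\mapsto\det(1-\gamma|_E)$, so
$$\theta\lambda(\mathbf s\tilde{\mathbb C})=u^{\mathbf s},\qquad\theta\lambda(\mathbf t\mathbb H)=u^{D\mathbf t}.$$

### 2.2. Ideals and Degrees

We use equivariant Bott periodicity [Ati68, Seg68]. For a complex representation $E$, multiplication by the Bott class $b_E$ is an isomorphism $\tilde K_G(Z)\cong\tilde K_G(E^+\wedge Z)$, and $b_E$ restricts to $\lambda(E)$ on $S^0$.

Our spaces are finite pointed $G$-complexes $X$ with $X^{S^1}\simeq_GL^+$ for a complex representation $L$. Following [Man14], write the image of $\tilde K_G(X)\to\tilde K_G(X^{S^1})$ as $\mathfrak I(X)\,b_L$, and put $J(X)=\theta\mathfrak I(X)$.

Changing the identification with $L^+$, or the complex structure on $L$, multiplies $b_L$ by a unit. So these ideals are well defined. Suspension by an $S^1$-trivial complex representation preserves them. Periodicity and external products give
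$$\mathfrak I(\Sigma^{\mathbf t\mathbb H}X)=\lambda(\mathbf t\mathbb H)\,\mathfrak I(X),\qquad\mathfrak I(X)\,\mathfrak I(X')\subset\mathfrak I(X\wedge X').$$

Call $X$ *split* if $\mathfrak I(X)$ is generated by some $\lambda(\mathbf t\mathbb H)$. A $G$-map has *defect* $\mathbf s$ if its $S^1$-fixed part is, up to equivalence, the inclusion $L^+\to(L\oplus\mathbf s\tilde{\mathbb C})^+$.

**Proposition 2.2.** *Let $F:Z\to X$ have defect $\mathbf s$, and let $x\in\mathfrak I(X)$.*

1. *We have $\lambda(\mathbf s\tilde{\mathbb C})\,x\in\mathfrak I(Z)$.*
2. *If $s_0>0$ and $Z$ is split, then $u^{\mathbf s}\theta(x)\in2J(Z)$.*
3. *Let $m=2^r$, with odd type, and let $Z=(L\oplus\mathbf t\mathbb H)^+$. Suppose that $\mathbf s$ satisfies conditions 1 and 2 of Theorem 1.4, and that $F^g$ is zero in reduced rational homology. Then $2^{|\mathbf s|-|\mathbf t|}x(j)\in2^{r+1}\mathbb Z$.*

*Proof.* Choose $\xi\in\tilde K_G(X)$ restricting to $x$ times the Bott class. Then $F^*\xi$ restricts to $\lambda(\mathbf s\tilde{\mathbb C})\,x\,b_L$. This proves (1).

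If $\mathfrak I(Z)$ is generated by $\lambda(\mathbf t\mathbb H)$, we can write
$$\lambda(\mathbf t\mathbb H)\,y=\lambda(\mathbf s\tilde{\mathbb C})\,x\qquad\text{with }y\in R(G).\tag{2.1}$$
When $s_0>0$, the right side vanishes on $G^+$, because $\lambda(\tilde{\mathbb C}_0)$ does. The character $\lambda(\mathbf t\mathbb H)$ has only finitely many zeros on $G^+$. By continuity $y$ vanishes on $G^+$, so Lemma 2.1 gives $\theta(y)\in2A$. Applying $\theta$ to (2.1) proves (2).

For (3), put $E=L\oplus\mathbf t\mathbb H$ and define $y$ by $F^*\xi=y\,b_E$. Then (2.1) holds and $\theta(y)\in2A$. We claim that $y(j\mu^\ell)=0$ for $0<\ell<m$.

If $\ell\ne m/2$, condition 2 supplies $k$ with $s_k>0$ and $k\ell\equiv m/2\pmod m$. Hence $u^{\mathbf s}(\omega^\ell)=0$. On the other hand $u^{D\mathbf t}(\omega^\ell)\neq0$, since $D\mathbf t$ is supported on odd residues. The claim follows from (2.1).

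If $\ell=m/2$, restrict to $C=\langle g\rangle$ and to the $g$-fixed sets. On a space with trivial $C$-action, $\tilde K_C=\tilde K\otimes R(C)$. By the Chern character, $(F^g)^*$ is rationally zero. It is therefore zero, because $\tilde K((E^g)^+)\cong\mathbb Z$. Thus $y\,\lambda(E/E^g)=0$ in $R(C)$. Since $\lambda(E/E^g)(g)\ne0$, we get $y(g)=0$.

The constant coefficient of $\theta(y)$ is therefore $y(j)/m$, and it is even. Evaluating (2.1) at $j$ gives $y(j)=2^{|\mathbf s|-|\mathbf t|}x(j)$, which proves (3). ∎

## 3. Equivariant $\kappa$-Invariants and the Inequalities

### 3.1. Relative Bauer–Furuta Invariants

Choose invariant metrics that are products near the boundary. Donnelly's equivariant index theorem [Don78], with Gauss–Bonnet applied to the normal bundles of the fixed surfaces, writes the Dirac index as
$$\operatorname{ind}(W)=n(Y)-\tfrac18\mathcal S(W).\tag{3.1}$$
Each term is regarded as a vector of multiplicities of eigenvalues of $\mu$. The term $n(Y)$ depends only on the Riemannian boundary. The term $\mathcal S(W)$ is the fixed-point expression of the $G$-spin theorem, with self-intersections measured in the canonical framings, and $|\mathcal S(W)|=\sigma(W)$. By definition, $\mathfrak p=-\frac18D\mathcal S(W)$. The term $n(Y)$ cancels from our inequalities, so we need no other property of it.

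Finite-dimensional approximation on $Y$ produces a Conley index. After suspension it is a space $X$ with $X^{S^1}\simeq L^+$, where $L$ is the complexification of a real representation. If $\mathbf v\mathbb H$ is the spinorial part of the nonpositive eigenspace used in the approximation, then
$$\operatorname{SWF}(Y)=\Sigma^{-L-\mathbf b\mathbb H}X,\qquad\mathbf b=\mathbf v+\tfrac12n(Y).$$
For any stably equivalent expression of this form, call $(X,\beta)$ a *representative*, where $\beta=2D\mathbf b$. For $Y=\emptyset$ we use $(S^0,0)$. Define
$$\mathcal K(Y)=\{2k-\beta\ :\ (X,\beta)\text{ a representative},\ k\in\mathbb N^m,\ u^k\in J(X)\}.$$
Suspension by $\mathbb H_i$ adds $2e_{2i}$ to $\beta$ and multiplies $J(X)$ by $u_{2i}$. So each element of $\mathcal K(Y)$ persists under suspension.

Montague's condition on $k$ is that $w_0x=w_0\prod w_i^{k_i}$ for some $x\in\mathfrak I(X)$, where $w_i=\lambda(\tilde{\mathbb C}_i)$. Since $w_0$ is $0$ on $G^+$ and $2$ elsewhere, this says exactly that $u^k\in J(X)$. Montague keeps the minimal such $k$ for one representative. Our results hold for all $k$ and all representatives.

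The gauge-theoretic input is the following. Here $\tilde{\mathbb R}$ is the real form of $\tilde{\mathbb C}_0$.

**Fact 3.1.** *Let $W$ be an equivariant spin cobordism with $b_1(W)=0$ from $Y_0$ to $Y_1$, each a rational homology sphere or empty. Take representatives $(X_i,\beta_i)$. After suspending $X_1$ sufficiently, there is a $G$-map*
$$f:(V\oplus T)^+\wedge X_0\longrightarrow X_1$$
*with these properties:*

1. *$V$ is a real representation fixed by $S^1$, and $f^{S^1}$ is induced by a linear inclusion with cokernel $H^+(W)\otimes\tilde{\mathbb R}$.*
2. *$T$ is a sum of representations $\mathbb H_k$, and $T\oplus T\cong\mathbf t\mathbb H$ over $\mathbb R$, where $D\mathbf t=\mathfrak p+\beta_1-\beta_0$.*

This is the relative Bauer–Furuta map of [Man03], with the gauge fixing of [Kha15]. Its equivariance is established for $\operatorname{Pin}(2)$ in [Man16] and for finite groups in [BH24]. With invariant metrics, all the slices, eigenspaces and operators in the construction are $G$-invariant, so the same map respects both symmetries, as recorded in [Mon22, §7.2].

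Property 1 holds because the equations reduce to $d^+$ on the $S^1$-fixed part. Property 2 is the index count. Over $\mathbb R$ we have $\mathbb H_k\cong\mathbb H_{-k}$, and this summand contributes the eigenvalues $\omega^{\pm k}$ to the index. For a filling this gives $\mathbf t=\operatorname{ind}(W)+2\mathbf v$, and (3.1) gives the stated formula.

### 3.2. Main Theorems

We obtain two maps from $f$. The first is $f\wedge f$, which has defect $\mathfrak q$.

For the second, let $\mathfrak q'$ be $\mathfrak q$ with each entry rounded up to an even integer. After suspending, we may assume that $V$ contains the real representation whose complexification is $(\mathfrak q'-\mathfrak q)\tilde{\mathbb C}$. Remove this summand from $V$, and let $f'$ be the resulting restriction of $f$. What remains of $V$ has even multiplicities, so it is complex. Thus $f'$ has defect $\mathfrak q'/2$.

We first prove the cobordism statement, which is the corrected form of [Mon22, Theorem 7.15].

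**Theorem 3.2.** *In the setting of Fact 3.1,*
$$u^{\mathfrak q}J(X_1\wedge X_1)\subset u^{\mathfrak p+\beta_1-\beta_0}J(X_0\wedge X_0),\qquad u^{\mathfrak q'/2}J(X_1)\subset\theta\lambda(T)\,J(X_0).$$
*In either inclusion, if $q_0>0$ and the space on the right is split, the right side may be multiplied by $2$.*

*Proof.* Apply parts (1) and (2) of Proposition 2.2 to $f\wedge f$ and to $f'$. ∎

*Proof of the inequality in Theorem 1.2.* Write $\kappa=2k-\beta$ with $u^k\in J(X)$. Take $X_0=S^0$, which is split. Since $u^{2k}\in J(X\wedge X)$, the first inclusion gives
$$u^{\mathfrak q+2k}\in2^{\min(q_0,1)}\,u^{\mathfrak p+\beta}A.$$
As $u_0=2$, this is the assertion for $\epsilon\le1$, with $c=\beta$ in Definition 1.1.

If $\epsilon=2$, the second inclusion gives $u^{\mathfrak q/2+k}\in2\,\theta\lambda(T)A$. Both $\theta\lambda(T)^2$ and $u^{\mathfrak p+\beta}$ generate $J((T\oplus T)^+)$. Squaring therefore gives $u^{\mathfrak q+2k}\in4u^{\mathfrak p+\beta}A$. ∎

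The last two sentences of Theorem 1.2 follow from Lemma 4.1 below.

*Proof of Theorem 1.4.* Write $\kappa=2k-\beta$, and choose $x\in\mathfrak I(X)$ with $\theta(x)=u^k$. After suspension, condition 3 gives a space $X'$ and maps of defect zero in both directions between $X'$ and $X\wedge X$. Proposition 2.2(1) shows that $x^2\in\mathfrak I(X')$.

Let $F$ be $f\wedge f$ followed by the map to $X'$. It has defect $\mathfrak q$. Now $\mathbb H_i^g\cong\nu$, while $\tilde{\mathbb C}_i^g$ is $2\rho$ for odd $i$ and zero for even $i$. Hence $F^g$ represents a stable $\mathbb Z_4$-map of degree $p\nu-2q_{\rm odd}\rho$. By condition 3 it is zero in reduced rational homology.

Apply Proposition 2.2(3) to $x^2$. Since $x(j)=2^{|k|}$ and $|\mathbf t|=p+|\beta|$, we obtain $2^{q+|\kappa|-p}\in2^{r+1}\mathbb Z$. ∎

**Corollary 3.3.** *Let $m=2$, with odd type and $q_0,q_1>0$. If $\operatorname{SWF}(Y)$ is null in degree $\frac p2\nu-q_1'\rho$, then $q_0'+q_1'+|\kappa|\ge p+4$ for every $\kappa\in\mathcal K(Y)$.*

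*Proof.* Repeat the preceding proof with $f'$ and $x$ in place of $f\wedge f$ and $x^2$. It gives $2^{(q_0'+q_1'+|\kappa|-p)/2}\in4\mathbb Z$. ∎

This recovers the constants 3 and 4 of [Mon22, Theorem 7.20], without assuming that the involution has a fixed point.

## 4. Calculations and a Counterexample

### 4.1. The Two Orders

**Lemma 4.1.** *Let $a,b\in\mathbb Q^m$ with $a-b$ integral.*

1. *If $m$ is odd, then $a\succeq_{\rm div}b$ if and only if $\sum_{n\mid k}(a_k-b_k)\ge0$ for every $n\mid m$.*
2. *If $m=2$, or if $m=2^r$ and the type is even, then $a\succeq_{\rm div}b$ implies $a\succeq b$.*

*Proof.* (1) Each $u_k$ divides $1+\zeta^{km}=2$, so $h=u^{a-b}$ lies in $A[\frac12]$. Let $\eta$ be a root of unity of order $n\mid m$. The value $u_k(\eta)$ is $2$ if $n\mid k$. Otherwise it is the unit $(1-\eta^{2k})/(1-\eta^k)$.

So the inequalities say exactly that all values of $h$ are algebraic integers. This is necessary for $h\in A$. Conversely, it implies $mh\in A$ by Fourier inversion, and hence $h\in A$ because $m$ is odd.

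(2) Suppose $u^{a+c}=h\,u^{b+c}$. Enlarge $c$ so that it is positive on $\Delta$ and every $u_k$ with $k\in\Delta$ occurs on both sides. Both monomials then vanish at every $m$-th root of unity other than $\pm1$. Also $h(1)=2^N$, where $N=|a|-|b|\ge0$.

At $-1$, each monomial either vanishes or takes its value at $1$. So we may replace $h$ by $u_0^N$, unless $u^{a+c}$ vanishes at $-1$ and $u^{b+c}$ does not. In that case $h(-1)=0$. Since $h(1)\equiv h(-1)\pmod 2$, we have $N\ge1$, and we may replace $h$ by $u_1^N$. ∎

**Remark 4.2.** The error in [Mon22] is the suspension formula of §4.3 there. It assumes that a monomial divisible by $u_{2k}$ is a monomial multiple of $u_{2k}$. But $u_{-2k}=\zeta^{-2k}u_{2k}$, and for odd $m$ the element $u_{2k}$ even divides $u_0$. The minimal vectors therefore depend on the representative.

Outside the cases of Lemma 4.1(2), this already breaks the printed inequality for a linear action on $B^4$. With a metric of positive scalar curvature the index vanishes, and the representative $\mathbb H_k^+$ would give $2e_{-2k}\succeq2e_{2k}$. This forces $\eta^{4k}=1$ for every $m$-th root $\eta$ at which no $u_i$ with $i\in\Delta$ vanishes. Take $k=1$ or $\frac12$ according to the type. A contradiction comes from $\eta$ of odd order greater than $1$, or from $\eta=\sqrt{-1}$ for odd type with $4\mid m$.

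### 4.2. A Closed Counterexample

Let $m=23$, and use the unique spin lifts of order 23. *Weight $k$* means eigenvalue $\omega^k$. Write $q_1^\pm$ for the dimension of the weight-one part of $H^\pm$, so that $q_1=q_1^+$.

*Proof of Theorem 1.3.* **Step 1: two curves.** Set
$$P_0=y^2-x^3+\delta,\qquad P_1=(y^2+3x-4)^2-x^3+\delta y^2.$$
For $\delta=0$, the curve $P_1=0$ has exactly three singular points: cusps at $(0,\pm2)$ and a node at $(4,0)$. Near either cusp, the local coordinates $x'=xy^{-2/3}$ and $y'=(y^2+3x-4)/y$ give
$$P_1/y^2=y'^2-x'^3+\delta.\tag{4.1}$$

Fix a small $\delta\ne0$. The cusps are smoothed and the node persists. The weighted leading forms $y^2-x^3$ and $y^4-x^3$ have Milnor numbers 2 and 6. Allowing for the node, the complements of $P_0=0$ and $P_1=0$ in $\mathbb C^2$ have Euler characteristics 2 and 5.

**Step 2: two spin surfaces.** Compactify $z^{23}=P_i(x,y)$ as a hypersurface of degree 24, using a homogenizing variable $w$. The weights of $(x,y,z,w)$ are $(8,12,1,1)$ for $i=0$ and $(8,6,1,1)$ for $i=1$. Let $S_i$ be the minimal resolution, with the action $z\mapsto\omega z$.

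The surface $S_0$ is the elliptic surface $E(4)$, fibred over $[z:w]$. Its canonical bundle is $\mathcal L_0^2$, where $\mathcal L_0$ is the bundle of a fibre.

The second hypersurface is quasi-smooth at infinity. Its singularities are an $A_{22}$ point over the node and an $A_1$ point at $z=w=0$. By adjunction, $K_{S_1}$ is the pullback of $\mathcal O(8)$. So $K_{S_1}=\mathcal L_1^2$, where $\mathcal L_1$ is the pullback of $\mathcal O(4)$.

Both surfaces are therefore spin, and both have $H^1(\mathcal O)=H^1(\mathcal L_i)=0$. This is standard for $E(4)$. For $S_1$ it follows from the cohomology of weighted hypersurfaces [Dol82], since the singularities are rational.

The form $\Omega=dx\,dy/z^{22}$ has weight one. The holomorphic 2-forms are $\Omega$ times the polynomials of weighted degree at most 2 on $S_0$, and at most 8 on $S_1$. Their weights lie between 1 and 9, so none has weight $-1$. Those of weight one are spanned by $\Omega$ on $S_0$, and by $\Omega,y\Omega,x\Omega$ on $S_1$. Thus $q_1^+$ is 1 and 3 respectively.

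The action is free over the complement of the branch curve. The rest of $S_i$ consists of fixed curves and invariant spheres meeting at fixed points. Since $b_1(S_i)=0$, the weight-one part of $H^2(S_i)$ has dimension equal to the Euler characteristic found in Step 1.

The Dirac index is $H^0(\mathcal L_i)\oplus H^0(\mathcal L_i)^*$. The sections $z^k\Omega^{1/2}$ form a basis of $H^0(\mathcal L_i)$, with $0\le k\le1$ for $S_0$ and $0\le k\le4$ for $S_1$. Hence $\mu^2$ acts on the index with weights $\pm(2k+1)$. In summary:

| | $q_1^++q_1^-$ | $q_1^+$ | $q_1^-$ | $\mathfrak p_1$ |
|---|---|---|---|---|
| $S_0$ | 2 | 1 | 1 | 1 |
| $S_1$ | 5 | 3 | 2 | 1 |

**Step 3: cutting and pasting.** Let $M\subset S_0$ be the preimage of a Milnor ball for the cusp $y^2=x^3$. It is the simply connected Milnor fibre bounded by the homology sphere $\Sigma(2,3,23)$.

The same Euler characteristic count shows that the weight-one part of $H^2(M)$ has dimension 2. So $M$ carries all the weight-one cohomology of $S_0$. Consequently $q_1^-(M)=1$, and $N=S_0\setminus\operatorname{int}M$ has $q_1^\pm(N)=0$.

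By (4.1), after rescaling $z$ by $y^{2/23}$, the surface $S_1$ contains two disjoint equivariant copies of $M$. Their complement $R$ has $q_1^-(R)=2-1-1=0$. Define
$$W=\overline R\cup N\cup N.$$
The gluings are along homology spheres, so $W$ is a closed connected equivariant spin manifold with $b_1(W)=0$. It satisfies
$$q_1(W)=q_1^-(R)+2q_1^+(N)=0.$$

Take $(\overline{S_1}\sqcup S_0\sqcup S_0)\times[0,1]$, and at the top end identify the two copies of $\overline M$ with the two copies of $M$. The result is an equivariant spin bordism to $W$. Bordism invariance of the index gives
$$\mathfrak p_1(W)=-1+1+1=1.$$
The entries in weight $-1$ are the same, by conjugation symmetry.

**Step 4: the contradiction.** By Lemma A.1, the function $\phi(a)=a_1+a_{-1}$ is monotone on $\mathcal Q^{23}_*$. Since $\phi(\mathfrak q)=0<2=\phi(\mathfrak p)$, we have $\mathfrak q\not\succeq\mathfrak p$.

Finally, form the equivariant connected sum of $n$ copies of $W$ along the fixed surface, and remove an invariant ball centred on that surface. The boundary is $S^3$ with its standard rotation, and $\phi(\mathfrak q-\mathfrak p)=-2n$. Any fixed $\kappa$ fails for large $n$. ∎

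## Appendix A. Two Auxiliary Facts

### A.1. Cyclotomic Units

**Lemma A.1.** *If $m=23$ and $u^a=u^b$, then $a_1+a_{-1}=b_1+b_{-1}$.*

*Proof.* Put $c=a-b$ and $d_k=c_k+c_{-k}$. Evaluating at $\zeta=1$ gives $|c|=0$. At $\zeta=\omega$, every $u_k$ with $k\ne0$ is a unit, so $c_0=0$. Using $u_k(\omega)=(1-\omega^{2k})/(1-\omega^k)$ and taking absolute values gives
$$\prod_{k=1}^{11}|1-\omega^k|^{\,d_{k/2}-d_k}=1,$$
where indices are taken modulo 23.

The exponents sum to zero. The ratios $|1-\omega^k|/|1-\omega|$ for $2\le k\le11$ are multiplicatively independent [Was97, Lemma 8.1 and Theorem 8.2]. Hence $d_{2k}=d_k$ for all $k$.

Since $2$ and $-1$ generate $(\mathbb Z/23)^\times$, the $d_k$ with $k\neq0$ are all equal. They vanish because $|c|=0$. ∎

### A.2. The Spherical Case

Suppose $\operatorname{SWF}(Y)$ is locally equivalent to a spectrum $\mathcal X$ for which $\mathcal X^g$ is a sphere of dimension $d$. Then $(\mathcal X\wedge\mathcal X)^g$ has homology only in degree $2d$. So condition 3 of Theorem 1.4 holds whenever $q_{\rm odd}\ne p-d$.

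Hypothesis (4′) of [Mon22] has $2\kappa_{\rm KMT}$ in place of $d$. The invariant $\kappa_{\rm KMT}$ of [KMT21] depends only on the $\mathbb Z_4$-local equivalence class of $\operatorname{SWF}(Y)^g$, and it takes the value $t$ on $S^{t\nu}$. The next lemma therefore gives $d=2\kappa_{\rm KMT}$.

**Lemma A.2.** *Let $Z$ be a finite pointed $\mathbb Z_4$-complex that is a homotopy $d$-sphere, with $Z^{\mathbb Z_2}=U^+$ a representation sphere. Then $d-\dim U=2t$ is even. Stably, the identity of $U^+$ extends to equivariant maps in both directions between $Z$ and $(U\oplus t\nu)^+$.*

*Proof.* The element $j^2$ has degree one, so the Lefschetz formula gives the parity statement. Suspend by $\nu$ until $t\ge1$. The map into $Z$ exists because the free cells of the sphere have dimension at most $d$.

For the other direction, let $C_*$ be the cellular chain complex of $(Z,U^+)$. It is free over $\mathbb Z[\mathbb Z_4]$, and its homology is $\mathbb Z$ in degrees $\dim U+1$ and $d$. The module $C_d/\partial C_{d+1}$ is thus $\mathbb Z$-free and has a finite free resolution. Such a module is projective [Bro82, §VI.8].

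Hence $C_*$ is chain homotopy equivalent to a complex vanishing above degree $d$. All obstructions to mapping $Z$ into a $d$-sphere lie above that degree, so they vanish. ∎
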